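\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parag}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kk}[1]{\bk^{[#1]}}
\newcommand{\pgoth}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Field generators with three sections}
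\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bk$ be any field and let $F\in\bk[X,Y]$ be a {\it field generator}, meaning that $\bk(X,Y)$ is a simple extension of $\bk(F)$.
Cassou-Nogu\`es and Daigle proved that if $F$ maps three distinct plane curves isomorphically onto the affine line, then $F=\alpha(Y)X+\beta(Y)$ in suitable coordinates.
We give a short elementary proof, obtained by computing the leading coefficient of a norm in two ways.
The same computation reproves Russell's theorem on the Newton polygon of $F$, so no earlier result on field generators is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{SEC:Intro}

The base field $\bk$ is arbitrary everywhere in this paper.

\medskip
We write $A=\kk2$ when $A$ is a polynomial ring in two variables over $\bk$, and $\Frac A$ for its field of fractions.
A {\it coordinate system\/} of $A$ is a pair $(X,Y)$ with $A=\bk[X,Y]$, and a {\it variable\/} is a member of such a pair.

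\begin{definition}
An element $F$ of $A=\kk2$ is a {\it field generator\/} if $\Frac A=\bk(F,T)$ for some $T\in\Frac A$.
It is {\it good\/} if some such $T$ lies in $A$, and {\it bad\/} if none does.
\end{definition}

The theory of field generators goes back to Jan \cite{Jan} and Russell \cite{Rus1}, \cite{Rus2}.
In their work on very good and very bad field generators, Cassou-Nogu\`es and Daigle \cite{CND} were led to count the sections of $F$.

\begin{notation}
For $F\in A\setminus\bk$, let $\Gamma(F,A)$ be the set of curves in $\Spec A$ which are mapped isomorphically onto $\Spec\bk[F]$.
We identify each curve with its prime ideal. Thus $\pgoth\in\Gamma(F,A)$ means that $\bk[F]\to A/\pgoth$ is bijective.
\end{notation}

Our subject is their theorem \cite[4.11]{CND}, which is \ref{main} below:
{\it a field generator $F$ with $|\Gamma(F,A)|>2$ has the form $\alpha(Y)X+\beta(Y)$ in some coordinate system of $A$.}
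The later survey \cite[3.8]{Survey} quotes it from \cite{CND}, and we know of no other proof.
The proof in \cite{CND} starts from two theorems of Russell: the rectangularity of field generators \cite[3.7 and 4.5]{Rus1}, and a description of their base points at infinity \cite[1.6]{Rus2}.
It estimates multiplicities of infinitely near points to obtain a structure theorem \cite[4.8]{CND} for ``small'' field generators over an algebraically closed field.
It then treats the remaining field generators by a case analysis in two successive birational subrings of $A$, and finally descends to~$\bk$.

The proof given here works directly over $\bk$ and uses no blowing-up, no genus formula and no small field generators (so \cite[4.8]{CND} is bypassed, not reproved).
The point is that $\Frac A$ is generated over $\bk(F,Y)$ by $X$ and also by $T$, which gives two formulas for the norm of this extension.
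In the presence of three sections and in Russell's coordinates, comparing the formulas shows that a singular $2\times2$ integer matrix is congruent to the identity modulo $\deg_XF$.
Hence $\deg_XF=1$.

That argument occupies Sections \ref{SEC:Norms} and \ref{SEC:Sections}, and its only other input is the rectangularity theorem.
Section~\ref{SEC:Rect} derives this theorem from the same two formulas. A reader who accepts \ref{russell} may skip its proof.

The statements \ref{russell}, \ref{main} and \ref{bad} are not new; the contribution is their proof by way of \ref{lambda}.
The degree count at the start of the proof of \ref{main} is taken from \cite[3.7]{CND}.
Shrinking a Newton polygon by a triangular substitution, as in \ref{russell}, is familiar from proofs of the Jung--van der Kulk theorem.
The use of initial forms of polynomials of low degree, in \ref{twopoints}, is in the spirit of MacLane's key polynomials \cite{MacLane}.
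Over an algebraically closed field of characteristic zero, \ref{twopoints} could also be deduced from the ruled residue theorem \cite{Ohm} and the Hurwitz formula.

\section{Leading coefficients of norms}
\label{SEC:Norms}

\begin{notation}
Let $E$ be a field and let $S$ be transcendental over $E$.
Each $h\in E(S)^*$ has an expansion $h=cS^e+(\text{lower powers of }S)$ with $c\in E^*$ and $e\in\Integ$.
We put $\deg_Sh=e$ and $\lc_S(h)=c$; both maps are homomorphisms on $E(S)^*$. We also put $\deg_S0=-\infty$.
\end{notation}

We first recall the classical expression of a norm as a resultant.

\begin{lemma} \label{norm}
Let $R=P(S)/Q(S)$, where $P,Q\in E[S]$ are relatively prime and $N=\max(\deg P,\deg Q)\ge1$.
Let $P_N,Q_N$ be the coefficients of $S^N$ in $P,Q$.
Then $E(S)/E(R)$ has degree $N$.
If $h=c\prod_{i=1}^e(S-\theta_i)\in E[S]$, with $c\in E^*$ and the $\theta_i$ algebraic over $E$, then the norm of $h$ is
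\begin{equation} \label{eqnorm}
\pm\,c^N\prod_{i=1}^e\frac{P(\theta_i)-R\,Q(\theta_i)}{P_N-R\,Q_N}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $P(t)-RQ(t)$ is linear in $R$ with relatively prime coefficients, so it is irreducible in $E[R,t]$ and in $E(R)[t]$.
The minimal polynomial of $S$ over $E(R)$ is therefore $\mu(t)=(P(t)-RQ(t))/(P_N-RQ_N)$.
If $\xi_1,\dots,\xi_N$ are its roots, listed with multiplicity, then the norm of $h$ is $\prod_jh(\xi_j)=\pm c^N\prod_i\mu(\theta_i)$.
\end{proof}

\begin{parag} \label{setup}
Let $L=\bk(Z,U)$, where $Z,U$ are algebraically independent over $\bk$.
Consider $F\in\bk(Z)[U]$ with $\deg_UF\ge1$, and put
$$
N=\deg_UF,\qquad a=\lc_U(F)\in\bk(Z)^*,\qquad K=\bk(F).
$$
{\it Assume that $L=K(T)$ for some $T$.}
Let $\Nm$ be the norm of the extension $L/\bk(Z,F)$, which has degree $N$, and define a homomorphism
$$
\lambda:L^*\to\bk(Z)^*,\qquad \lambda(h)=\lc_F(\Nm h).
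$$
Write $Z=\phi(T)$, where $\phi$ is a rational function with coefficients in $K$, and define
$$
\sigma:K\cup\{\infty\}\to\bk\cup\{\infty\},\qquad
\sigma(\theta)=\text{the value of $\phi(\theta)$ at $F=\infty$}.
$$
Here $\phi(\theta)\in\bk(F)\cup\{\infty\}$, and $\sigma(\theta)=\infty$ if $\phi(\theta)=\infty$.
Let $\proj^1$ be the projective line over $\bk$ with coordinate $Z$, and let $\ord_b$ be the order of vanishing at a closed point $b\in\proj^1$.

Replacing $Z$ by $1/(Z-c)$, with $c\in\bk$, is a change of coordinate on $\proj^1$ which leaves $N$, $a$ and $\lambda$ unchanged and replaces $\sigma$ by $1/(\sigma-c)$.
So we can always arrange that $\sigma(\infty)=\infty$.
\end{parag}

\begin{lemma} \label{lambda}
In the situation of \ref{setup}, suppose that $\sigma(\infty)=\infty$.
\begin{enumerate}
\item[(a)] For all $h\in L^*$, we have $\lambda(h)=\pm\lc_U(h)^N\,a^{-\deg_Uh}$.
\item[(b)] If $\theta\in K$ and $\sigma(\theta)=c\in\bk$, then $\lambda(T-\theta)\in\bk^*\cdot(Z-c)$.
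\item[(c)] If $0\neq h\in K[T]$, then $\lambda(h)\in\bk[Z]$ and $\deg_Z\lambda(h)\le\deg_Th$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (a) are multiplicative, so we may take $h\in\bk(Z)[U]$.
Use \ref{norm} with $(E,S,R)=(\bk(Z),U,F)$ and $Q=1$.
Each factor in \eqref{eqnorm} is $(P(\theta_i)-F)/a$, whose leading coefficient in $F$ is $-1/a$. This gives (a).

Now compute the same norm by using \ref{norm} with $(E,S,R)=(K,T,Z)$, so that $\phi=P/Q$.
Since $\phi(\infty)=P_N/Q_N$, the hypothesis $\sigma(\infty)=\infty$ says that $\deg_FP_N>\deg_FQ_N$.
So the denominators in \eqref{eqnorm} satisfy $\lc_F(P_N-ZQ_N)\in\bk^*$, and only the numerator matters.

In (b), the numerator is $\pm Q(\theta)(\phi(\theta)-Z)$, where $Q(\theta)\in K^*$ and $\lc_F(\phi(\theta)-Z)=c-Z$.

In (c), the numerator is symmetric in the $\theta_i$, so it is a polynomial $\sum_jg_jZ^j\in K[Z]$ of degree at most $\deg_Th$.
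Its leading coefficient in $F$ is the sum of the terms $\lc_F(g_j)Z^j$ for which $\deg_Fg_j$ is maximal.
\end{proof}

\begin{proposition} \label{twovalues}
In the situation of \ref{setup}, if $\sigma$ takes three distinct values then $N=1$.
\end{proposition}

\begin{proof}
Arrange that $\sigma(\infty)=\infty$, and pick $\theta_1,\theta_2\in K$ such that $c_1=\sigma(\theta_1)$ and $c_2=\sigma(\theta_2)$ are distinct elements of $\bk$.
Let $e_i=\deg_U(T-\theta_i)$ and $\nu_j=-\ord_{c_j}(a)$.
Computing $\ord_{c_j}\lambda(T-\theta_i)$ by \ref{lambda}(a) and by \ref{lambda}(b), we find
$$
\begin{pmatrix} e_1\nu_1 & e_1\nu_2\\ e_2\nu_1 & e_2\nu_2\end{pmatrix}
\equiv
\begin{pmatrix} 1&0\\0&1\end{pmatrix} \pmod N.
$$
Taking determinants gives $0\equiv1\pmod N$.
\end{proof}

\section{Rectangularity of field generators}
\label{SEC:Rect}

This section gives an elementary proof of the following result.

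\begin{theorem}[Russell {\cite[3.7 and 4.5]{Rus1}}] \label{russell}
For each field generator $F$ of $A=\kk2$, there is a coordinate system $(X,Y)$ of $A$ such that the monomial $X^mY^n$ occurs in $F$, where $m=\deg_XF$ and $n=\deg_YF$.
\end{theorem}

\begin{remark} \label{variable}
We allow $mn=0$, in which case $F$ is a variable.
Indeed, $\bk(F)$ is algebraically closed in $\bk(F,T)$, so $F\in\bk[Y]$ forces $\bk(F)=\bk(Y)$ and $\deg_YF=1$.
\end{remark}

The proof of \ref{russell} rests on a restriction on the leading coefficient $a$.

\begin{lemma} \label{twopoints}
In the situation of \ref{setup}, let $\Sigma$ be the set of closed points $b\in\proj^1$ such that $N\nmid\ord_b(a)$.
Then $|\Sigma|\le2$ and every point of $\Sigma$ is $\bk$-rational.
\end{lemma}

\begin{proof}
Arrange that $\sigma(\infty)=\infty$, and let $V=\{\,h\in K[T]\mid\deg_Th<N\,\}$. We first show that
\begin{equation} \label{alldegrees}
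\text{every integer is equal to $\deg_Uh$ for some $h\in V$.}
\end{equation}

Suppose that $h,h'\in V\setminus\{0\}$ have the same degree in $U$, and let $\rho=\lc_U(h/h')\in\bk(Z)$.
By \ref{lambda}(a,c), $\rho^N=\pm\lambda(h)/\lambda(h')$ is a quotient of two polynomials of degree less than $N$.
So $\rho\in\bk$, and $\deg_U(h-\rho h')<\deg_Uh$.
Thus the filtration of $V$ by $\deg_U$ has steps of dimension at most one over $\bk$.
Consequently, if $W\subseteq V$ is a finite-dimensional $\bk$-subspace, then $\deg_U$ takes exactly $\dim_\bk W$ values on $W\setminus\{0\}$.

Let $W$ be spanned by the $F^iT^j$ with $0\le i<r$ and $0\le j<N$, so that $\dim_\bk W=rN$.
Write $T=G/H$, where $G,H\in\bk(Z)[U]$ have degrees at most $\delta$ in $U$.
The elements of $H^{N-1}W$ are polynomials in $U$ of degree less than $(r+\delta)N$.
So the $rN$ values of $\deg_U$ on $W\setminus\{0\}$ lie among $(r+\delta)N$ consecutive integers.
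For large $r$ we have $rN>(r+\delta)(N-1)$, and then these values meet every residue class modulo $N$.
As $V$ is stable under multiplication by $F$ and $F^{-1}$, \eqref{alldegrees} follows.

Choose $h_+,h_-\in V$ with $\deg_Uh_\pm=\pm1$, and let $\ell=\lc_U(h_+h_-)\in\bk(Z)^*$.
By \ref{lambda}(a,c),
$$
\ell^N=\pm\lambda(h_+)\lambda(h_-)
$$
is a product of two polynomials of degree less than $N$. Hence $\ell$ is a nonzero polynomial of degree at most $1$.
If $b\in\Sigma\setminus\{\infty\}$, then $\ord_b\lambda(h_+)\equiv-\ord_b(a)\not\equiv0\pmod N$, so $b$ is a zero of the polynomial $\lambda(h_+)$, and therefore of $\ell$.
So $\Sigma\setminus\{\infty\}$ is empty or consists of one rational point.
\end{proof}

\begin{proof}[Proof of \ref{russell}]
Choose $(X,Y)$ with $m+n$ minimal, and suppose that $X^mY^n$ does not occur in $F$.
In the convex hull of the exponents $(i,j)$ of $F$, the highest vertex with $i=m$ then differs from the rightmost vertex with $j=n$.
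Between them lies a side with outer normal $(p,q)$, where $p,q$ are relatively prime positive integers.
Give $X,Y$ the weights $p,q$. Let $N$ be the weighted degree of $F$, and $F^+$ the sum of its terms of weight $N$. Then $F^+$ has at least two terms.

Choose $r,s\in\Integ$ with $pr+qs=1$ and put
$$
Z=Y^p/X^q,\quad U=X^rY^s,\qquad\text{so that}\qquad X=U^pZ^{-s},\quad Y=U^qZ^r.
$$
We are in the situation of \ref{setup}, with $\deg_UF=N$ and $F^+=aU^N$.
Write $a=Z^lg(Z)$, where $l\in\Integ$, $g\in\bk[Z]$, $g(0)\ne0$ and $d=\deg g\ge1$.
Then $\ord_0(a)=l$ and $\ord_\infty(a)=-(l+d)$, and
$$
M_0=U^NZ^l\quad\text{and}\quad M_\infty=U^NZ^{l+d}
$$
are monomials in $X,Y$ which occur in $F^+$.
Since $M_0Y^{pd}=M_\infty X^{qd}$, the monomial $M_0$ is divisible by $X^{qd}$, and so $pqd\le N$.
Let us show that
\begin{equation} \label{edge}
\text{$g$ has a root in $\bk$, and $X^N$ or $Y^N$ occurs in $F^+$.}
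\end{equation}

Let $\pi$ be an irreducible factor of $g$.
If its multiplicity is divisible by $N$, then $N\deg\pi\le d\le pqd\le N$.
So $\pi$ is linear, $d=N$, $p=q=1$ and $M_0=X^N$, which gives \eqref{edge}.
Otherwise $\pi$ defines a point of $\Sigma$ other than $0$ and $\infty$.
By \ref{twopoints}, $\pi$ is linear and one of $0,\infty$ lies outside $\Sigma$, so $N$ divides $l$ or $l+d$.
Then $M_0$ or $M_\infty$ is the $N$-th power of a monomial in $X,Y$.
That monomial has nonnegative exponents and weight $1$, so it is $X$ or $Y$. Again \eqref{edge} holds.

By \eqref{edge}, $Y^p-cX^q$ divides $F^+$ for some $c\in\bk^*$, and by symmetry we may assume that $X^N$ occurs in $F^+$.
Then $p=1$ and $m=N$.
Put $Y_1=Y-cX^q$, which is homogeneous of weight $q$, and expand $F$ in the coordinate system $(X,Y_1)$.
Every monomial $X^iY_1^j$ of $F$ has $i+qj\le N$, and $X^N$ no longer occurs because $Y_1$ divides $F^+$.
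So the degree in $X$ is now less than $m$, while the degree in $Y_1$ is $n$.
This contradicts the minimality of $m+n$.
\end{proof}

\section{The number of sections of a field generator}
\label{SEC:Sections}

\begin{theorem}[Cassou-Nogu\`es and Daigle {\cite[4.11]{CND}}] \label{main}
If $F$ is a field generator of $A=\kk2$ and $\Gamma(F,A)$ has more than two elements, then $A$ has a coordinate system $(X,Y)$ in which $F=\alpha(Y)X+\beta(Y)$, with $\alpha,\beta\in\bk[Y]$.
\end{theorem}

\begin{proof}
Take $(X,Y)$, $m$ and $n$ as in \ref{russell}.
It suffices to show that $\min(m,n)\le1$, so suppose that $m,n\ge2$.

Let $\pgoth\in\Gamma(F,A)$.
There are unique $x,y\in\bk[t]$ with $X\equiv x(F)$ and $Y\equiv y(F)$ modulo $\pgoth$, and they satisfy $F(x(t),y(t))=t$.
If neither were constant then, since $X^mY^n$ occurs in $F$, the left side would have degree $m\deg x+n\deg y>1$.
So exactly one of $x,y$ is constant.
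Put $b(\pgoth)=y(\infty)\in\bk\cup\{\infty\}$.
As $\pgoth$ has height one, there is $c\in\bk$ such that
$$
\text{$\pgoth=(Y-c)$ and $b(\pgoth)=c$,}\qquad\text{or}\qquad\text{$\pgoth=(X-c)$ and $b(\pgoth)=\infty$.}
$$
Among three distinct elements of $\Gamma(F,A)$, two are of the same type.
After exchanging $X$ and $Y$ if necessary, they are $(Y-c_1)$ and $(Y-c_2)$.
Whatever the type of the third element, $b$ then takes three distinct values.

We are in the situation of \ref{setup} with $(Z,U)=(Y,X)$ and $N=m$.
For $\pgoth\in\Gamma(F,A)$, the ring $A_\pgoth$ is a discrete valuation ring of $K(T)$ which contains $K$ and has residue field $K$.
Its residue map is therefore evaluation at $T=\theta$, for some $\theta\in K\cup\{\infty\}$.
The residue of $Y=\phi(T)$ is $y(F)$, so $\phi(\theta)=y(F)$ and $\sigma(\theta)=b(\pgoth)$.
Hence $\sigma$ takes three distinct values, and \ref{twovalues} gives $m=1$, a contradiction.
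\end{proof}

\begin{corollary}[{\cite[4.12(a)]{CND}}] \label{bad}
Every bad field generator $F$ of $A=\kk2$ has $|\Gamma(F,A)|\le2$.
\end{corollary}

\begin{proof}
A field generator $F=\alpha(Y)X+\beta(Y)$ is good: if $\alpha\ne0$ then $\bk(F,Y)=\bk(X,Y)$, and if $\alpha=0$ then $F$ is a variable by \ref{variable}.
\end{proof}

\begin{example}
Let $F=Y(Y-1)X^2+X$, which is the polynomial of \cite[4.13]{CND} with the variables exchanged.
With $T=XY$ we have
$$
X=\frac{F-T^2}{1-T},\qquad Y=\phi(T)=\frac{T(1-T)}{F-T^2},
$$
so \ref{setup} applies with $(Z,U)=(Y,X)$ and $N=2$.
Here $\sigma(\theta)=0$ if $\theta\in K$ and $\deg_F\theta\le0$, and $\sigma(\theta)=1$ otherwise.
Moreover $\Sigma=\{0,1\}$ and $\Gamma(F,A)=\{(Y),(Y-1)\}$.
In particular, the bounds in \ref{twovalues} and \ref{twopoints} are sharp.
\end{example}

\begin{thebibliography}{9}

\bibitem{CND}
P.~Cassou-Nogu\`es and D.~Daigle,
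\emph{Very good and very bad field generators},
Kyoto J. Math. \textbf{55} (2015), 187--218.
Statement numbers refer to arXiv:1308.0154.

\bibitem{Survey}
P.~Cassou-Nogu\`es and D.~Daigle,
\emph{Field generators in two variables and birational endomorphisms of $\mathbb{A}^2$},
arXiv:1906.08614.

\bibitem{Jan}
C.~J. Jan,
\emph{On polynomial generators of $k(x,y)$},
Ph.D. thesis, Purdue University, 1974.

\bibitem{MacLane}
S.~MacLane,
\emph{A construction for absolute values in polynomial rings},
Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{Ohm}
J.~Ohm,
\emph{The ruled residue theorem for simple transcendental extensions of valued fields},
Proc. Amer. Math. Soc. \textbf{89} (1983), 16--18.

\bibitem{Rus1}
P.~Russell,
\emph{Field generators in two variables},
J. Math. Kyoto Univ. \textbf{15} (1975), 555--571.

\bibitem{Rus2}
P.~Russell,
\emph{Good and bad field generators},
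J. Math. Kyoto Univ. \textbf{17} (1977), 319--331.

\end{thebibliography}

\end{document}
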